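\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bF}{{\bf F}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\cC}{{\cal C}}
\begin{document}
\title{Integrable hamiltonians for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all real polynomial energy densities $f(\kappa,\tau)$, in the curvature and torsion of a space curve, whose equilibrium equations are integrable by algebraic first integrals. If the hessian determinant of $f$ vanishes identically, the equations reduce to a quadrature; this holds for every smooth $f$. Otherwise an additional integral exists exactly when $f$ is a linear combination of $1$, $\tau$, $\kappa^2$ and $\kappa^2\tau$, the first conserved densities of a vortex filament. In particular, no non-degenerate quadratic energy is integrable. The restriction to polynomials is essential: we show that $f=(\kappa^2\tau)^{1/4}$ is integrable and give its additional integral.
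\end{abstract}

\section{Introduction}

Let a curve in space, with curvature $\kappa$ and torsion $\tau$, carry the energy
\begin{equation}
H=\int ds\,[\,f(\kappa,\tau)+\mu\,]\,,\label{H}
\end{equation}
where $s$ is arclength and the multiplier $\mu$ fixes the length. For $f=\kappa^2$ the equilibria are Euler's elastica, which are known in closed form. We ask which other densities $f$ are integrable.

Such energies are used to model polymers and ribbons, and their equilibrium equations have been derived in several ways \cite{CCG,SH09,Hor}. Capovilla, Chryssomalakos and Guven \cite{CCG} used the Casimirs of the euclidean group to obtain a quadrature when $f$ depends on one variable, and in cases where a multiple of the other variable is added. They suggested, without proof, that the general problem is not integrable, and pointed to $a\kappa^2+b\tau^2$ as the case of physical interest. Particular densities have received further attention: linear ones \cite{ABG}, the Kirchhoff rod \cite{IS}, the squared torsion \cite{Tuk}, and Sadowsky's ribbon in the absence of forces \cite{SH18}. The conserved quantities of the vortex filament equation, among them $\int ds\,\kappa^2\tau$, are known to give integrable problems \cite{LS,Lan}.

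In the opposite direction, non-integrability has been proved for the heavy top \cite{Zig,MP} and for anisotropic rods \cite{MH}. There the energy is quadratic in three independent strains. We know of no such proof for an energy of the form (\ref{H}).

We settle the question for polynomials of every degree. Write $\Delta=f_{\kappa\kappa}f_{\tau\tau}-f_{\kappa\tau}^2$. If $\Delta\equiv0$, the equilibrium conditions reduce to a quadrature for any smooth $f$. This includes the solvable cases of \cite{CCG}. If $\Delta\not\equiv0$, the conditions form a hamiltonian system with two degrees of freedom, and one more integral is needed. Our main result is the following.

\medskip\noindent
{\it Let $f$ be a real polynomial with $\Delta\not\equiv0$. The equilibrium equations have a first integral that is algebraic in $\mu$, $\kappa$, $\tau$ and their derivatives, and independent of $\mu$ and the two Casimirs, if and only if}
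\begin{equation}
f=c_3\,\kappa^2\tau+c_2\,\kappa^2+c_1\,\tau+c_0\,,\qquad c_3\neq0\,.\label{main}
\end{equation}

The integrability of (\ref{main}) is known; what is new is that there are no other cases. Thus the assertion in \cite{CCG} about densities linear in one argument holds for $\psi(\kappa)+a\tau$ and $\psi(\tau)+a\kappa$, but does not extend to a density such as $\kappa\tau$.

Our approach is to perturb about curves that carry no force, as Poincar\'e perturbed about the free top, and to apply Ziglin's monodromy method \cite{Zig}. An additional integral then forces a linear differential system to have a rational solution on the level curves of the Legendre transform of $f$. Comparing poles turns this into strong restrictions on $f$. Three homogeneous families survive, and each is tested on a different particular solution.

Sect.~2 sets up the equations, and Sect.~3 solves the case $\Delta\equiv0$. Sect.~4 collects the tests of integrability, which are applied to forceless curves in Sect.~5. Homogeneous energies are classified in Sect.~6 and arbitrary polynomials in Sect.~7. Sect.~8 describes an integrable density that is not a polynomial.

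\section{Forces and torques}

Components of vectors refer to the Frenet frame (tangent ${\bf t}$, normal, binormal), and a prime denotes $d/ds$. The frame rotates with angular velocity $\bo=(\tau,0,\kappa)$. Put
\begin{equation}
x=f_\tau\,,\qquad z=f_\kappa\,,\qquad e=\tau x+\kappa z-f\,,\qquad\text{so that}\quad de=\tau\,dx+\kappa\,dz\,.\label{leg}
\end{equation}
The Euler--Lagrange equations of (\ref{H}) are equivalent to the balance laws $\bF'+\bo\times\bF=0$ and $\bM'+\bo\times\bM+{\bf t}\times\bF=0$, for a force $\bF=(F_1,F_2,F_3)$ with $F_1=\mu-e$ and a torque $\bM=(x,y,z)$ \cite{CCG,SH09}. Our $\bF$ and $\bM$ are opposite in sign to the force and differential torque of \cite{CCG}. In components,
\begin{equation}
\begin{aligned}
x'&=\kappa y\,,&\quad y'&=\tau z-\kappa x+F_3\,,&\quad z'&=-\tau y-F_2\,,\\
F_1'&=\kappa F_2\,,& F_2'&=\tau F_3-\kappa F_1\,,& F_3'&=-\tau F_2\,.
\end{aligned}\label{sys}
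\end{equation}
The first row expresses $y$, $F_2$ and $F_3$ through $\kappa$, $\tau$ and their derivatives. We regard $\mu$ as a constant of the motion, so that (\ref{sys}) has three integrals,
\[
\mu=e+F_1\,,\qquad F^2=\bF\cdot\bF\,,\qquad J=\bF\cdot\bM\,.
\]
We will also use the identities
\begin{equation}
e'=-\kappa F_2\,,\qquad \tfrac12(M^2)'=yF_3-zF_2\,.\label{M2}
\end{equation}

Suppose that $f$ is a polynomial with $\Delta\not\equiv0$. Then (\ref{sys}) is a rational vector field in the six variables $(\kappa,\tau,y,\bF)$. In the local coordinates $(\bM,\bF)$ it is the Lie--Poisson system of the euclidean group with hamiltonian $e+F_1$. The Casimirs $F^2$ and $J$ have four-dimensional level sets, so Liouville integrability requires one further integral.

We call $f$ {\it integrable} if (\ref{sys}) has four independent algebraic integrals. They may be taken rational, because the coefficients of the minimal polynomial of an integral are again integrals. Multiplying $f$ by a nonzero constant, or adding a constant, does not affect this property.

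\section{Degenerate energies}

Let $f$ be smooth with $\Delta\equiv0$, and consider an arc of an equilibrium on which $\kappa\neq0$ and $e'\neq0$. The map $(\kappa,\tau)\mapsto(x,z)$ has rank at most one. By (\ref{leg}) its rank is exactly one, and $x$ and $z$ are locally known functions of $e$, with
\begin{equation}
\tau x_e+\kappa z_e=1\,.\label{rul}
\end{equation}
Eqs.~(\ref{sys}) and (\ref{M2}) give $y=-x_eF_2$. Substituting this in $J$, and using
\begin{equation}
F_1=\mu-e\,,\qquad F_2^2=F^2-F_1^2-F_3^2\,,\label{F12}
\end{equation}
we obtain
\begin{equation}
x_eF_3^2+zF_3+xF_1-x_e(F^2-F_1^2)=J\,.
\end{equation}
By (\ref{rul}), $x_e$ and $z$ cannot vanish together on an interval. This equation therefore determines $F_3$ as a function of $e$, and (\ref{F12}) determines $F_2$. The last of Eqs.~(\ref{sys}) reads $dF_3/de=\tau/\kappa$. Together with (\ref{rul}) and (\ref{M2}), it yields
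\begin{equation}
\frac1\kappa=z_e+x_e\frac{dF_3}{de}\,,\qquad \tau=\kappa\,\frac{dF_3}{de}\,,\qquad s=-\int\frac{de}{\kappa F_2}\,.
\end{equation}
Thus $\kappa$ and $\tau$ are explicit functions of $e$, and $e(s)$ is given by one quadrature. On an arc where $e$ is constant we have instead $F_2=0$ and $\tau F_3=\kappa F_1$, with $F_1$ and $F_3$ constant. Such an arc is either forceless or a general helix.

By the cylinder theorem \cite{HN}, the polynomials with $\Delta\equiv0$ are those of the form $\psi(a\kappa+b\tau)+a_1\kappa+b_1\tau$. From here until Sect.~8, $f$ is a real polynomial of degree $n$ with $\Delta\not\equiv0$, and $f_n$ is its homogeneous part of degree $n$. All variables, including $s$, are allowed to be complex.

\section{Tests of integrability}

The three tests of this section are forms of Ziglin's method \cite{Zig}. We derive them in the form needed later, for any rational vector field in six variables.

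\subsection{Leading parts}

Assign integer weights to the coordinates. The leading part $\hat I$ of a rational function $I$ is the quotient of the parts of highest weight of its numerator and denominator; let $\deg I$ be its weight. Forms and vector fields are treated likewise, with each coordinate differential given the weight of its coordinate. If all weights are $-1$, the definition applies to germs of meromorphic functions and selects the lowest Taylor terms.

Ziglin's lemma states that if $I_1,\dots,I_k$ are independent, then suitable $k$ polynomials in them have independent leading parts. To see this, consider the integer
\[
\textstyle\sum_j\deg I_j-\deg(dI_1\wedge\dots\wedge dI_k)\geq0\,,
\]
which vanishes exactly when the $\hat I_j$ are independent. If it is positive, take a weighted homogeneous relation $\Pi(\hat I_1,\dots,\hat I_k)=0$ of least degree, involving $\hat I_1$ say. Let $D$ be its weight, and replace $I_1$ by $\Pi(I_1,\dots,I_k)$. The new function has weight less than $D$. The $k$-form is multiplied by $\partial_1\Pi$, whose weight is exactly $D-\deg I_1$. Hence the integer decreases, and the process terminates.

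The leading part of an integral is an integral of the leading part of the vector field. This gives the first test.

\medskip\noindent{\bf (A)} {\it If a vector field has four independent rational integrals, so does its leading part.}

\subsection{Monodromy}

Let $\Gamma$ be the Riemann surface of a non-constant solution, along which the vector field is holomorphic. The equations linearized along $\Gamma$, taken modulo the direction of the flow, have a monodromy group acting on $\mathbb C^5$.

Suppose that there are four independent integrals, meromorphic near $\Gamma$. Restricted to a transversal, they are invariant under holonomy. By the lemma, the monodromy group has four independent rational invariants. The generic orbits of its Zariski closure then have dimension at most one. No orbit has larger dimension than the generic ones, so we conclude:

\medskip\noindent{\bf (B)} {\it The Zariski closure of every orbit of the monodromy group has dimension at most one. The same holds in invariant subspaces and quotients.}
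\medskip

Suppose further that $\Gamma$ lies in an invariant hypersurface $\varepsilon=0$. Let $A_1$ and $A_2$ satisfy $A_j'=\varepsilon a_j$, with $A_j$ and $a_j$ holomorphic near $\Gamma$, and fix a nonzero solution $\delta\varepsilon$ of the linearized equation for $\varepsilon$. A loop along which $\delta\varepsilon$ returns to its initial value translates $(\delta A_1,\delta A_2)$ by a vector of periods. Two independent translations would give a Zariski dense subset of a plane. Hence:

\medskip\noindent{\bf (C)} {\it The vectors $\left(\oint a_1\,\delta\varepsilon\,ds,\ \oint a_2\,\delta\varepsilon\,ds\right)$, taken over such loops, are all proportional.}

\section{Forceless curves}

\subsection{Linearization}

When $\bF=0$, both $e=E$ and $M^2=g$ are constant. Take $E$ generic, and let $\cC$ be an irreducible component of the curve $e(\kappa,\tau)=E$. It is smooth, misses the origin, and is not contained in $\Delta=0$. By (\ref{leg}), the form
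\[
\alpha=\frac{dx}{\kappa}=-\frac{dz}{\tau}
\]
is holomorphic on $\cC$ and not identically zero. Put $\rho=x^2+z^2$.

Compactify $\cC$ by adding its points at infinity. At each of them $\bo$ has a pole, and its limiting direction is a root of $f_n$. We call the point {\it isotropic} if $\kappa^2+\tau^2=0$ in that direction. At a point at infinity there are two possibilities.
\begin{itemize}
\item[(i)] $x$ and $z$ are finite. Then $\alpha$ is holomorphic.
\item[(ii)] $(x,z)$ has a pole of order $j$. Then $\alpha$ has a pole of order at most $j$. Since $\tau\,dx+\kappa\,dz=0$, the leading coefficient of $(x,z)$ is orthogonal to the limiting direction of $(\tau,\kappa)$. If the point is not isotropic, $\rho$ therefore has a pole of order $2j$.
\end{itemize}

In all our applications $\rho$ will be non-constant on $\cC$. For generic $g$, the forceless solution then lives on the smooth connected double cover
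\[
\Gamma:\quad y^2=g-\rho\,,\qquad ds=\alpha/y\,.
\]
The form $ds$ is holomorphic on the finite part of $\Gamma$. Linearizing (\ref{sys}) and (\ref{M2}), we find a closed system for $\delta\bF$ and $W=\bM\cdot\delta\bM$:
\begin{equation}
\delta\bF'+\bo\times\delta\bF=0\,,\qquad W'=y\,\delta F_3-z\,\delta F_2\,.\label{lin}
\end{equation}
These four quantities vanish on the direction of the flow, so (B) applies to (\ref{lin}). The points with $\Delta=0$ must be removed to apply (B), but (\ref{lin}) is regular there, so its monodromy group is unaffected.

The first of Eqs.~(\ref{lin}) has the solutions $\bM$ and
\begin{equation}
\bN_\pm=\exp(\pm i\chi)\left({\bf m}\pm\frac{i}{\sqrt g}\,\bM\times{\bf m}\right),\qquad {\bf m}=\frac{(-z,0,x)}{\sqrt\rho}\,,
\end{equation}
where
\begin{equation}
d\chi=-\frac{\sqrt g}{y}\,d\varphi\,,\qquad d\varphi=\frac{x\,dz-z\,dx}{\rho}=-\frac{\tau x+\kappa z}{\rho}\,\alpha\,.\label{chi}
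\end{equation}
Indeed, ${\bf m}$ is a unit vector orthogonal to $\bM$. Hence ${\bf m}'+\bo\times{\bf m}$ is a multiple of $\bM\times{\bf m}$, and the multiple can be read off from the second component.

Around a loop, $\bN_\pm$ is multiplied by $\exp(\pm i\oint d\chi)$, up to sign. We call $\Gamma$ {\it non-resonant} if these multipliers form an infinite group.

\subsection{Rotation of the frame}\label{rot}

Assume that $\kappa^2+\tau^2$ does not divide $f_n$, so that no point at infinity is isotropic. The pair $(x,z)$ is non-constant on $\cC$, so it has a pole, and by (ii) $\rho$ is non-constant. We claim that infinitely many of the curves $\cC$ carry a non-resonant $\Gamma$.

Off an algebraic curve in the $(E,g)$ plane, the surfaces $\Gamma$ form a topologically locally trivial family, and the periods of $d\chi$ are locally holomorphic functions. It suffices to show that one of them is not constant. Suppose that all are constant. For a cycle avoiding $\rho=0$ and $y=0$, put $S=\oint y\,d\varphi$. At fixed $g$ we have
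\[
d(y\,d\varphi)=\frac{dz\wedge dx}{y}=de\wedge\frac{dx}{\kappa y}\,,
\]
and consequently
\[
\frac{\partial S}{\partial E}=\oint ds\,,\qquad\frac{\partial S}{\partial\sqrt g}=-\oint d\chi\,.
\]
Equality of the mixed derivatives shows that the periods of $ds$ do not depend on $g$.

By (i) and (ii), $ds$ is holomorphic on the compactification of $\Gamma$. Riemann's bilinear relations express its norm through its periods. Therefore
\[
\frac12\int_\Gamma|ds|^2=\int_\cC\frac{|\alpha|^2}{|g-\rho|}
\]
is a positive constant, for all but finitely many $g$. But its mean over the disc $|g|<R$ is at most $4\int_\cC|\alpha|^2/\max(R,|\rho|)$. This integral is finite by (i) and (ii), and tends to zero as $R\to\infty$ by dominated convergence. The contradiction proves the claim.

\subsection{The obstruction}\label{obs}

Let $f$ be integrable and $\Gamma$ non-resonant; isotropic points are allowed for the moment. The solutions of (\ref{lin}) with $\delta\bF$ proportional to $\bN_+$ form a plane, spanned by $(\bN_+,W_+)$ and $({\bf 0},1)$. The monodromy acts on this plane by triangular matrices, whose diagonal entries are the multiplier and $1$.

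There are infinitely many multipliers, so a nontrivial unipotent element would produce a Zariski dense orbit, contrary to (B). The group is therefore commutative and diagonalizable. In other words, the constant of integration in $W_+$ can be chosen so that $W_+$ has the same multipliers as $\bN_+$. The same is true of $W_-$.

Define $\bY$ by $\bY\cdot\bN_\pm=-W_\pm$ and $\bY\cdot\bM=0$. It is single-valued and holomorphic on the finite part of $\Gamma$, and it satisfies
\begin{equation}
\bY'+\bo\times\bY=(0,z,-y)\,.\label{Y}
\end{equation}
Since $d\chi$ has at most simple poles at infinity, $\bY$ grows at most like a power there, and so it is rational.

Both (\ref{Y}) and $\bY\cdot\bM=0$ are preserved when $y$, $ds$ and $Y_2$ change sign together. After averaging, we may assume that $Y_1$ and $Y_3$ are even in $y$ and that $Y_2$ is odd. Then $\bY=(P,0,Q)+B\,\bM$, where $P$, $Q$ and $B$ are rational functions on $\cC$ with poles only at infinity. The first and third components of (\ref{Y}), and $\bY\cdot\bM=0$, become
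\begin{equation}
dP=-x\,dB\,,\qquad dQ=-z\,dB-\alpha\,,\qquad xP+zQ+gB=0\,.\label{PQB}
\end{equation}

We next show that {\it $B$ is finite at every non-isotropic point at infinity.} In case (i), differentiating the last equation gives $(g-\rho)\,dB=z\alpha-P\,dx-Q\,dz$. For generic $g$, this and the first two equations form a linear system that is regular at the point, so $B$ is holomorphic. In case (ii), suppose that $B$ has a pole of order $l>0$. Then $\alpha$ is negligible, and to leading order
\[
(P,Q)\simeq-\frac{l}{l+j}\,B\,(x,z)\,.
\]
Thus $xP+zQ$ has a pole of order $l+2j$, which contradicts (\ref{PQB}).

Now assume again that $\kappa^2+\tau^2$ does not divide $f_n$. Then $B$ has no poles and is constant. So is $P=p$, and (\ref{PQB}) reduces to
\[
dQ=-\alpha\,,\qquad px+zQ=c\,,
\]
with $c$ constant. Differentiating the second relation gives $p\kappa-\tau Q-z=0$. Eliminating $Q$, we find
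\begin{equation}
f_\kappa^2+c\,\tau-p\,(\tau f_\tau+\kappa f_\kappa)=0\quad\text{on }\cC\,.\label{key}
\end{equation}
By Sect.~\ref{rot}, this holds on infinitely many curves $\cC$, with constants $p$ and $c$ depending on the curve.

Moreover, {\it $\tau$ divides $f_n$.} Otherwise $z$ would have a pole of the full order $j$ at each point of type (ii), and $Q=(c-px)/z$ would be finite there. It is also finite at points of type (i), where $\alpha$ is holomorphic. Then $Q$ would be constant, contradicting $\alpha\neq0$.

\section{Homogeneous energies}

Let $f=f_n$ be integrable. We show in this section that $f$ is a multiple of $\kappa^2\tau$. Here $e=(n-1)f$, so $f$ takes a constant value $f_0$ on $\cC$, and $\tau x+\kappa z=nf_0$.

\subsection{No isotropic factor}

Suppose that $\kappa^2+\tau^2$ does not divide $f$. Let $r$ be the branch of $(f/f_0)^{1/n}$ that equals $1$ on an arc of $\cC$. For $(\kappa,\tau)$ near the arc, the point $(\kappa,\tau)/r$ lies on $\cC$, and the value of $f_\kappa$ there is $nf_0r_\kappa$. Eq.~(\ref{key}) becomes an identity in the plane,
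\[
r_\kappa^2+\tilde c\,\tau/r=\tilde p\,,
\]
with new constants. Since $\Delta\not\equiv0$, $r$ is not linear, and hence not rational. Analytic continuation therefore takes $r$ into $\zeta r$ for some root of unity $\zeta\neq1$. Comparing the two identities gives $(\zeta^3-1)r_\kappa^2=(\zeta-1)\tilde p$.

If $\tilde p\neq0$, then $r_\kappa$ is constant and $r$ is linear by homogeneity, which is excluded. So $\tilde p=0$, and $\partial_\kappa r^{3/2}$ is a nonzero multiple of $\tau^{1/2}$. Integrating and using homogeneity, we find, up to a constant factor,
\begin{equation}
f=(\tau\ell^2)^m\,,\qquad\ell=\kappa+\lambda\tau\,.\label{fam}
\end{equation}
As $f$ is a real polynomial, $m=n/3$ is a positive integer and $\lambda$ is real. In the next two subsections we put
\[
\beta=\frac{3m-1}{2m}\,,\qquad 1\leq\beta<\frac32\,.
\]

\subsection{The family with $\lambda\neq0$}

Let $\varepsilon=\ell/\tau$ and $\eta=y/z$. For the density (\ref{fam}) we have $x=z(\lambda+\varepsilon/2)$ and $e=\beta\varepsilon\tau z$. With a dot denoting $\tau^{-1}d/ds$, Eqs.~(\ref{sys}) give
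\begin{equation}
\begin{aligned}
\dot\varepsilon&=\varepsilon\,[\,3\eta+\beta(2\lambda+\varepsilon)F_2/e\,]\,,\\
\dot\eta&=1+\eta^2+(\lambda-\varepsilon)(\lambda+\varepsilon/2)+\beta\varepsilon(F_3+\eta F_2)/e\,,\\
\dot e&=-\dot F_1=(\lambda-\varepsilon)F_2\,,\qquad\dot F_2=F_3+(\lambda-\varepsilon)F_1\,,\qquad\dot F_3=-F_2\,.
\end{aligned}
\end{equation}
The old variables are algebraic in $(\varepsilon,\eta,e,\bF)$, so this system also has four independent rational integrals.

The hypersurface $\varepsilon=0$ is invariant. Put $\nu=\sqrt{1+\lambda^2}$ and $\dot\theta=\nu$. For any constants $e_0,e_1,a,b$, the hypersurface contains the solution
\[
\eta=\nu\tan\theta\,,\quad e=e_0+a\cos\theta+b\sin\theta\,,\quad F_2=\frac{\dot e}{\lambda}\,,\quad F_3=\frac{e_1-e}{\lambda}\,,\quad F_1=\frac{\dot F_2-F_3}{\lambda}\,.
\]
Along it, $\delta\varepsilon=e^{2\beta}/\cos^3\theta$.

We apply (C) to $A_1=F_1-\lambda F_3$ and
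\[
A_2=\frac{J^2}{M^2}=\frac{[(\lambda+\varepsilon/2)F_1+\eta F_2+F_3]^2}{1+\eta^2+(\lambda+\varepsilon/2)^2}\,.
\]
Using (\ref{M2}), we have
\[
\dot A_1=\varepsilon F_2\,,\qquad\dot A_2=-\frac{2\beta\varepsilon A_2\,(\eta F_3-F_2)}{e\,[1+\eta^2+(\lambda+\varepsilon/2)^2]}\,.
\]
On our solution $A_2=(\nu a/\lambda)^2$. For $a\neq0$ the two forms in (C) are therefore nonzero multiples of
\[
\frac{e^{2\beta}\,de}{\cos^3\theta}\qquad\text{and}\qquad e^{2\beta-1}\,d\!\left(\frac{F_3}{\cos\theta}\right).
\]

Consider small loops around $\theta=\pm\pi/2$. Choose $e_\pm=e_0\pm b$ distinct and nonzero, and set $e_1=e_+$. In the local coordinate $t=\cos\theta$ we have $e=e_0+at\pm b\sqrt{1-t^2}$. After an integration by parts, the residues of the second form are
\[
-(2\beta-1)\,a\,e_\pm^{2\beta-2}\,(e_+-e_\pm)/\lambda\,.
\]
This vanishes at $+\pi/2$ but not at $-\pi/2$. The residue of the first form at $+\pi/2$ is a polynomial in $a$ with top term $\beta(2\beta-1)e_+^{2\beta-2}a^3$, so it is nonzero for large $a$. The two vectors of periods are then independent, contrary to (C). Hence $\lambda=0$.

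\subsection{Powers of $\kappa^2\tau$}

Let $f=(\kappa^2\tau)^m$ with $m\geq2$, so that $1<\beta<3/2$. Then
\[
e=\beta\kappa z=2\beta\tau x\,,\qquad z={\rm const}\cdot e^\beta x^{-1/2}\,.
\]
Give $(\kappa,\tau,y,F_1,F_2,F_3)$ the weights $(1,-2,2,0,0,3)$. The leading part of (\ref{sys}) is obtained by dropping $\tau z$ from $y'$ and setting $F_3'=0$. By (A), it has four independent rational integrals.

On the invariant hypersurface $F_3=0$ of this system we take the solution
\[
x=w\,,\quad y=iw\,,\quad F_1=-w-\frac1w\,,\quad F_2=-i\Big(w-\frac1w\Big)\,,\quad e=w+\mu+\frac1w\,,
\]
where $w=\exp(i\int\kappa\,ds)$ and $\mu$ is generic. Its Riemann surface is a finite cover of the punctured $w$ plane.

We apply (C) with $\varepsilon=F_3$, $\delta\varepsilon=1$, $A_1=(x^2+y^2)/2$ and $A_2=(F_1^2+F_2^2)/2$. The two forms are
\[
y\,ds=\beta z\,\frac{dx}{e}\,,\qquad\tau F_2\,ds=-z\,\frac{de}{2x}\,.
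\]
Hence some combination $z\,(a\,dx/e+b\,de/x)$, with $(a,b)\neq(0,0)$, has no periods. It is the differential of an algebraic function, which we write as $zR$. With $\Theta=w\,d/dw$, this means
\begin{equation}
e\,\Theta R+\Big(\beta\,\Theta e-\frac e2\Big)R=aw+\frac{b\,e\,\Theta e}{w}\,.\label{R}
\end{equation}
The coefficients are rational, so after averaging over the sheets we may assume that $R$ is rational in $w$.

A pole of $R$ of order $l$ at a zero of $e$ would give a pole on the left with coefficient proportional to $\beta-l\neq0$. Thus $R$ is a Laurent polynomial. A term $w^{-l}$ in $R$ contributes
\[
w^{-l}\left[(\beta-l-\tfrac12)\,w-(l+\tfrac12)\,\mu-(\beta+l+\tfrac12)\,w^{-1}\right]
\]
to the left side. The right side is $aw+b\,(w+\mu-\mu w^{-2}-w^{-3})$. Comparing extreme powers gives $R=R_0+R_1w^{-1}+R_2w^{-2}$. The coefficients of $w^{-3}$, $w^{-2}$ and $w^0$ then give
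\[
R_2=\frac{b}{\beta+5/2}\,,\qquad R_1=\frac{\mu\beta R_2}{\beta+3/2}\,,\qquad R_0=\frac{(2\beta-3)R_1}{\mu}-2b\,,
\]
while the coefficient of $w^{-1}$ requires
\[
(\beta-\tfrac52)R_2-(\beta+\tfrac12)R_0=\tfrac32\,\mu R_1\,.
\]
The left side is $b$ times a number independent of $\mu$, and the right side is a nonzero multiple of $b\mu^2$. For generic $\mu$ this forces $b=0$, hence $R=0$ and $a=0$, a contradiction. Therefore $m=1$.

\subsection{Isotropic factors}\label{iso}

It remains to exclude $f=(\kappa^2+\tau^2)^kh$, where $k\geq1$ and $h$ is a form of degree $q=n-2k$ not divisible by $\kappa^2+\tau^2$. We first show that $h$ must be a multiple of $\kappa^q$. For this we may assume $q>0$.

The curve $\cC$ projects onto the line of directions, so it has points at infinity in the direction of every root of $f$. Put $u=x+iz$ and $v=x-iz$. At a point in the direction $\tau-i\kappa=0$, write $\tau+i\kappa=t^k$, with $t\to\infty$. Since $f$ is constant, $\tau-i\kappa\sim t^{k-n}$, where $\sim$ means asymptotic equality up to a nonzero constant. It follows that
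\[
u\sim t^{n-k}\,,\quad v\sim t^{-k}\,,\quad\rho=uv\sim t^q\,,\qquad d\varphi\simeq\frac{n}{2iq}\frac{d\rho}{\rho}\,,\quad\alpha\simeq\frac{i\rho}{2f_0}\frac{dt}{t}\,.
\]
The relative errors are of the order of a negative power of $t$. At points in the direction $\tau+i\kappa=0$, the roles of $u$ and $v$ are exchanged, and $d\varphi$ and $\alpha$ change sign.

Take $g$ large and positive, and join two branch points $\rho=g$, one near an isotropic point of each kind. Let the path follow $\rho>0$ near its ends and be independent of $g$ in between. Its two lifts form a loop in $\Gamma$. Since $\int_1^g d\rho/(\rho\sqrt{1-\rho/g})=\log g+O(1)$, Eq.~(\ref{chi}) gives
\[
\oint d\chi=\pm\frac{2n}{iq}\log g+O(1)\,.
\]
This is not real, so $\Gamma$ is non-resonant. Thus (\ref{PQB}) has a solution for every large $g$, with $B$ finite at the non-isotropic points. In terms of $U=P+iQ$ and $V=P-iQ$,
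\begin{equation}
dU=-u\,dB-i\alpha\,,\qquad dV=-v\,dB+i\alpha\,,\qquad uV+vU=-2gB\,.\label{UV}
\end{equation}

We need a growth estimate at the isotropic points; we state it for points of the first kind. {\it If $dU=-u\,dB$, $dV=-v\,dB$ and $B\sim t^l$ with $l>0$, then $uV+vU$ grows at least like $t^{l+q}$.} Indeed, $l\neq k$, since $v\,dB$ has no residue. If $l<k$ and $V$ has a nonzero limit, then $uV\sim t^{k+q}$ dominates. In all other cases
\[
uV+vU\simeq-\frac{l\,(2l+q)}{(l-k)(l+n-k)}\,\rho B\,.
\]

In (\ref{UV}), the terms in $\alpha$ add $O(t^q)$ to $U$ and $V$, which is negligible if $l>n-k$. The estimate then contradicts the last of Eqs.~(\ref{UV}). Hence $B=bu+o(u)$ for some constant $b$, and
\[
U=-\tfrac12bu^2+o(u^2)\,,\qquad V=-\Big[b(n-k)+\frac1{2f_0}\Big]\frac\rho q+o(\rho)\,.
\]
The terms of order $u\rho$ in $uV+vU$ must cancel, which gives
\[
b=-\frac{1}{f_0\,(n+2q)}\,.
\]
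At points of the second kind, the same computation gives $B=bv+o(v)$ with the same $b$.

Now choose distinct large values $g_0,g_1,\dots$, and a solution for each. Let $U_j,V_j,B_j$ be the divided differences of these solutions over $g_0,\dots,g_j$. For $j\geq1$ the form $\alpha$ drops out, leaving
\[
dU_j=-u\,dB_j\,,\qquad dV_j=-v\,dB_j\,,\qquad uV_j+vU_j=-2g_jB_j-2B_{j-1}\,.
\]
By the estimate, at each isotropic point $B_j$ is either finite or $O(t^{n-k-jq})$. It has no other poles, so it is constant for large $j$.

Let $j\geq1$ be the first index for which $B_j$ is constant. Then $U_j$ and $V_j$ are constant, and $B_{j-1}$ is a linear combination of $1$, $u$ and $v$. If $j\geq2$, then $B_{j-1}=o(t^{n-k})$ at points of both kinds, so $B_{j-1}$ would be constant too. Hence $j=1$, and
\[
B_0=b\,(u+v)+{\rm const}=2bx+{\rm const}\,.
\]
In particular, $x$ is finite at all non-isotropic points.

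Write $f=\prod\ell_j^{k_j}$ with non-proportional linear factors, so that $x=f_0\sum k_j\,\partial_\tau\ell_j/\ell_j$ on $\cC$. At a point at infinity in the direction of a factor $\ell_j$ of $h$, the other factors tend to infinity, and so $\ell_j\to0$. Finiteness of $x$ gives $\partial_\tau\ell_j=0$. Therefore $h$ is a multiple of $\kappa^q$.

We are left with $f=(\kappa^2+\tau^2)^k\kappa^q$, where now $q\geq0$. We apply (B) to the planar solution
\[
\tau=y=F_3=0\,,\qquad F_1=w\,,\quad F_2=iw\,,\quad e=(n-1)\kappa^n=1-w\,,
\]
with $w=\exp(i\int\kappa\,ds)$ as before. Along it, $z=n\kappa^{n-1}$ and $\delta x=2k\kappa^{n-2}\delta\tau$. The variations out of the plane decouple:
\[
\delta x'=\kappa\,\delta y\,,\qquad\delta y'=\frac{q}{2k}\,\kappa\,\delta x+\delta F_3\,,\qquad\delta F_3'=-F_2\,\delta\tau\,.
\]
Restrict them to the invariant plane $\delta J=F_1\,\delta x+F_2\,\delta y+z\,\delta F_3=0$. With $\sigma=(n-1)/n$, we have $\kappa z=(1-w)/\sigma$, and $X=\delta x$ satisfies
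\begin{equation}
\Theta^2X+\frac{\sigma w}{1-w}\,(\Theta X-X)+\frac{q}{2k}\,X=0\,.
\end{equation}
This is a Riemann equation. Its exponent differences at $0$, $1$ and $\infty$ are
\[
i\sqrt{2q/k}\,,\qquad2-1/n\,,\qquad i\sqrt{4\sigma-\sigma^2+2q/k}\,.
\]

By Kimura's theorem \cite{Kim}, the Zariski closure of the monodromy group of a Riemann equation can have a solvable identity component only in three situations: a signed sum of the differences is an odd integer, two differences are halves of odd integers, or all three are rational. Here a signed sum has the non-integer real part $\pm(2-1/n)$. The first and third differences are imaginary, and the third is nonzero. So none of the three situations occurs.

The closure therefore contains $SL(2,\mathbb C)$. This remains true on the finite cover of the $w$ plane on which $\kappa$ is single-valued. There is thus an orbit of dimension two, contrary to (B). The only integrable homogeneous density is $\kappa^2\tau$, up to a constant factor.

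\section{Polynomial energies}

Let $f$ now be any integrable polynomial. Give $\kappa$ and $\tau$ weight $1$, $y$ weight $n-1$, and $\bF$ weight $n$. If the hessian determinant of $f_n$ is not identically zero, the leading part of (\ref{sys}) is the system belonging to $f_n$. By (A) and Sect.~6, $f_n$ is then a multiple of $\kappa^2\tau$. Otherwise $f_n$ is a multiple of a power of a real linear form. We treat this second case first.

\subsection{Degenerate leading terms}

There are no isotropic points, so Sect.~\ref{obs} applies. It shows that $f_n$ is a multiple of $\tau^n$, and that (\ref{key}) holds on infinitely many curves $\cC$.

We first turn (\ref{key}) into an identity in the plane. Write $Df=\tau f_\tau+\kappa f_\kappa$, and let $L=e_\kappa\partial_\tau-e_\tau\partial_\kappa$ be the derivative along the level curves of $e$. If $L(Df/\tau)\not\equiv0$, we can solve (\ref{key}) and its derivative along $\cC$ for $p$ and $c$, as rational functions of $\kappa$ and $\tau$. If $L(Df/\tau)\equiv0$, we may take $p=0$ and $c=-f_\kappa^2/\tau$. In both cases $p$ and $c$ are constant on infinitely many curves $\cC$, so $Lp=Lc=0$. Thus
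\begin{equation}
f_\kappa^2+c\,\tau-p\,Df=0\label{key2}
\end{equation}
identically, where $p$ and $c$ are rational functions that depend algebraically on $e$.

Let $\kappa^k\tau^j$ be the monomial of $f$ with the largest $k$ and, among those, the largest $j$. Since $\Delta\not\equiv0$, we have $k\geq1$ and $n_1=k+j\geq2$. Since $f_n$ is a multiple of $\tau^n$, we have $n_1<n$. Give $\tau$ weight $1$, and give $\kappa$ the least weight $w$ for which $\kappa^k\tau^j$ has the highest weight in $f$. Then $w$ is rational and $w>1$. The leading part of $f$, in descending powers of $\kappa$, is a multiple of
\[
\kappa^k\tau^j\,(1+aX+\cdots)\,,\qquad X=(\tau^w/\kappa)^l\,,\quad a\neq0\,,\quad1\leq l\leq k\,.
\]
Its second monomial has ordinary degree $n_2=n_1+(w-1)l>n_1$.

The leading parts of $Df$ and $e$ are obtained by multiplying each monomial by its degree, or by its degree minus one. If $c$ and $p$ are nonzero, their Puiseux expansions at $e=\infty$ show that their leading parts are multiples of powers $\hat e^{\,\gamma}$ and $\hat e^{\,\gamma'}$ of the leading part of $e$. These are rational functions, so $\gamma k$ and $\gamma'k$ are integers. Up to constant factors, the three terms of (\ref{key2}) therefore have the leading parts
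\begin{align*}
&\kappa^{2k-2}\tau^{2j}\,\big[1+2(1-l/k)\,aX+\cdots\big]\,,\\
&\tau\,(\kappa^k\tau^j)^{\gamma}\,\big[1+\gamma r_1\,aX+\cdots\big]\,,\\
&(\kappa^k\tau^j)^{\gamma'+1}\,\big[1+(\gamma'r_1+r_2)\,aX+\cdots\big]\,,
\end{align*}
where $r_1=(n_2-1)/(n_1-1)>1$ and $r_2=n_2/n_1>1$.

The second and third cannot have the same weight. That would require $(\gamma'+1-\gamma)k\cdot(w+j/k)=1$, where the first factor is an integer and the second exceeds $1$. Hence the first leading part must cancel against exactly one of the others.
\begin{itemize}
\item If it cancels against the second, then $\gamma=2(1-1/k)$ and $2j=1+\gamma j$. This excludes $k=1$, so $\gamma>0$. But then $2(1-l/k)\leq\gamma<\gamma r_1$, and the terms in $X$ disagree.
\item If it cancels against the third, then $\gamma'+1=2(1-1/k)$ and $(\gamma'+1)j=2j$. So $j=0$, $k\geq2$ and $\gamma'\geq0$. But then $2(1-l/k)\leq\gamma'+1<\gamma'r_1+r_2$, and again the terms in $X$ disagree.
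\end{itemize}
A degenerate leading term is therefore impossible.

\subsection{The filament energies}

After normalization, we are left with
\begin{align*}
f&=\kappa^2\tau+c_2\kappa^2+c_1\tau+a_1\kappa\tau+a_2\tau^2+a_3\kappa\,,\\
e&=2\kappa^2\tau+c_2\kappa^2+a_1\kappa\tau+a_2\tau^2\,.
\end{align*}
Again there are no isotropic points, so (\ref{key}) holds. The cubic $e$ is not a polynomial in a linear form, so by Bertini's theorem $e-E$ is irreducible for generic $E$. It must therefore divide the left side of (\ref{key}):
\[
(2\kappa\tau+2c_2\kappa+a_1\tau+a_3)^2+c\,\tau-p\,Df=(e-E)(2\tau+{\rm const})\,.
\]
The coefficient of $\tau^3$ gives $a_2=0$. That of $\kappa\tau^2$ gives $4a_1=2a_1$, so $a_1=0$. That of $\kappa\tau$ then gives $a_3=0$. Thus $f$ has the form (\ref{main}).

Conversely, for this $f$ we have $x=\kappa^2+c_1$ and $z=2\kappa(\tau+c_2)$, so that $\kappa'=y/2$. The function
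\begin{equation}
I=\tfrac12M^2-2\kappa F_3+2c_2F_1
\end{equation}
is conserved, because
\[
I'=(yF_3-zF_2)-yF_3+2\kappa\tau F_2+2c_2\kappa F_2=0\,.
\]
The terms of lowest order in $\bF$ of $\mu$, $I$, $F^2$ and $J$ are $e$, $M^2/2$, $F^2$ and $\bF\cdot\bM$. These are independent, and so the four integrals are independent. This completes the proof of the main result.

\subsection{Two extensions}

Sect.~5 and the planar argument of Sect.~\ref{iso} use only test (B), which allows meromorphic integrals. So there is not even a fourth integral meromorphic on $\mathbb C^6$ if $f_n$ is divisible by neither $\tau$ nor $\kappa^2+\tau^2$, or if $f$ is a power of $\kappa^2+\tau^2$. This covers $a\kappa^2+b\tau^2$ for all $ab\neq0$.

One may also wish to fix $\mu$ as a parameter of the model. The condition that a level of $\mu$ carry a rational integral of bounded degree, independent of $F^2$ and $J$, is constructible in $\mu$. If such integrals exist on uncountably many levels, then for some bound on the degree they exist on a generic level, with coefficients algebraic in $\mu$. In that case $f$ is integrable. Hence, unless $f$ has the form (\ref{main}), at most countably many levels carry an additional rational integral. We make no claim about those exceptional levels, or about integrals that are merely smooth.

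\section{A note on fractional powers}

Among polynomials, the filament energies are the only non-degenerate integrable ones. This is no longer true for algebraic densities. Consider, for $\kappa,\tau>0$,
\begin{equation}
f=(\kappa^2\tau)^{1/4}\,,
\end{equation}
which has $\Delta\neq0$. Here $e=-f/4$, $\tau x=-e$ and $\kappa z=-2e$. Put $K=xF_2-yF_1$. Using these relations and $\mu=e+F_1$, Eqs.~(\ref{sys}) give
\begin{align*}
K'&=-\mu F_3-\tau zF_1\,,\\
(zF_1)'&=-\tau yF_1-(F_1+2e)F_2\,,\\
(xzF_3)'&=-e\,(yF_3-zF_2)-xF_2F_3\,.
\end{align*}
Combining them with (\ref{M2}), we find
\begin{align*}
\tfrac12(K^2+z^2F_1^2)'&=-\mu\,(KF_3+zF_1F_2)\,,\\
(xzF_3)'+\tfrac12\mu\,(M^2)'&=-(KF_3+zF_1F_2)\,.
\end{align*}
It follows that
\begin{equation}
I=(xF_2-yF_1)^2+z^2F_1^2-2\mu\,xzF_3-\mu^2M^2
\end{equation}
is a first integral. At $\bF=0$ it reduces to $-e^2M^2$, so it is independent of $\mu$, $F^2$ and $J$ by the argument used above. The energy $\int ds\,[(\kappa^2\tau)^{1/4}+\mu]$ is therefore Liouville integrable. We have not found this case in the literature. The classification of all integrable algebraic densities remains open.

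\end{document}
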